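# The minimum number of particles in two-dimensional quasiperiodic potentials: a single critical depth and a stable branch that reaches the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional (2D) Gross-Pitaevskii equation with self-attraction and a quasiperiodic (QP) optical lattice, including the Penrose one, is studied analytically at all lattice depths. The minimum norm of nodeless solitons is proved to be a non-increasing function of the depth. It is positive below a single finite critical depth and zero above it. For every norm between the minimum and the Townes value, one soliton dominates all nodeless solitons of that norm, whatever their position or number of peaks. Apart from a discrete set of norms, this soliton is orbitally stable and obeys the Vakhitov-Kolokolov (VK) criterion. In shallow lattices its branch ends at a junction with an unstable branch, where stability changes exactly as VK predicts. The proofs rest on correlation inequalities that make the soliton equation order-preserving in momentum space.

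## Introduction and the model

In free 2D space, the cubic attractive nonlinearity supports nodeless solitons only at the Townes norm, $N_T\approx5.85$, and they are unstable. Optical lattices stabilize them and reduce the number of atoms needed [1,2]. For periodic lattices, the limit of the norm at the band edge is known rigorously [3], and the slope of the branch there has been related to the quantum metric [4]. Slope and spectral conditions for stability have been formulated and tested numerically, also in quasicrystals [5].

Burlak and Malomed [6] computed soliton families in the Penrose lattice for several depths and wavenumbers. They found a minimum norm at the junction of two branches, lowest in the deepest lattice tested. In their simulations, single-peak solitons followed the VK criterion [7] and double-peak ones split. Later numerical and experimental work showed that linear waves localize in deep 2D quasicrystals [8], and that the soliton threshold vanishes in sufficiently deep incommensurate moiré lattices [9]. The classical rigorous results on the linear problem concern weak potentials [10] and strong 1D potentials [11]. To my knowledge, it has not been proved that the threshold cannot rise or reappear as the lattice deepens, or that stable solitons exist down to it.

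The objective here is to prove both statements without restricting the depth. The main tool is Ginibre's inequality [12], with the extension to arbitrary phases by Messager, Miracle-Solé and Pfister [13], applied to Gaussian measures as in the sine-Gordon model [14]. It is combined with monotone iteration [15] and with maximization of supermodular functions [16]. Fourier positivity was used earlier to prove symmetry of ground states [17].

The model is that of Ref. [6]:

$$
i\Psi_t+\tfrac12\Delta\Psi+|\Psi|^2\Psi+V\Psi=0,\qquad V(x)=g\sum_{n=1}^M\cos(k_n\cdot x).\tag{1}
$$

Here $x\in\mathbb R^2$, the $k_n$ are unit vectors at angles $2\pi(n-1)/M$, and $M=5$ or $M\ge7$. A lattice of amplitude $V_0$ and wavenumber $k$ reduces to (1) with $g=V_0/k^2$, by a rescaling that preserves the norm $N=\|\Psi\|^2$. Throughout, $\|\cdot\|$ is the $L^2$ norm.

Let $H=-\frac12\Delta-V$ and $E_0=\inf\operatorname{spec}H$. A *soliton* is a nonzero $\varphi\in H^1$ with $H\varphi-|\varphi|^2\varphi=\mu\varphi$. It is *nodeless* if $\varphi>0$. It is then the ground state of $H-\varphi^2$, so $\mu\le E_0$. Define

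$$
N_{\min}(g)=\inf\{\|\varphi\|^2:\ \varphi\text{ is a nodeless soliton}\}.
$$

I use the sharp inequality [18]

$$
\|u\|_4^4\le N_T^{-1}\|\nabla u\|^2\|u\|^2,\tag{2}
$$

which is saturated by Townes profiles. I also use three standard facts: solitons belong to $H^2$, ground states are simple and positive, and eigenfunctions below the essential spectrum decay exponentially.

The Fourier convention is $u(x)=\int\hat u(p)e^{ip\cdot x}dp$. Write $A\preceq B$ if $\hat B-\hat A\ge0$. The functions $A^*$, $A\wedge B$ and $A\vee B$ have transforms $|\hat A|$, $\min(\hat A,\hat B)$ and $\max(\hat A,\hat B)$. Note that $V\succeq0$.

## Analytical results: soliton families

**Theorem 1.**

(i) $N_{\min}(g)$ is non-increasing, is less than $N_T$ for all $g>0$, and tends to $N_T$ as $g\to0$.

(ii) There is $g_c\in(0,\infty)$ such that $N_{\min}>0$ for $g<g_c$ and $N_{\min}=0$ for $g>g_c$.

(iii) Every soliton with $\mu\le E_0$, including vortices and sign-changing states, has norm at least $N_{\min}/2$.

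**Theorem 2.** Let $g>0$ and $N_{\min}<N<N_T$. There is a unique nodeless soliton $\Phi_N$ of norm $N$ with the following property. If $u$ is any nodeless soliton of norm $N'\le N$, in any lattice $g'\sum_n\cos(k_n\cdot x-\theta_n)$ with $0\le g'\le g$, then

$$
(u^2)^*/N'\preceq\Phi_N^2/N.\tag{3}
$$

It satisfies $\mu<E_0$ and $\hat\Phi_N>0$. It has the symmetries of $V$ and a strict global maximum at the origin. It depends analytically on $N$ outside a set $\Sigma$ that is finite in each compact subinterval of $(N_{\min},N_T)$.

Integrating (3) over $p$ gives $\max u\le\Phi_N(0)$, so I call $\Phi_N$ the *tallest* soliton.

*Correlation inequalities.* For a real potential $A$, put $H_A=-\frac12\Delta-A$ and $F(A)=-\inf\operatorname{spec}H_A$.

**Lemma 1.** Let $\hat A$ and $\hat B$ be finite measures.

(a) If $A^*\preceq B$, then $F(A)\le F(B)$. If normalized ground states $v_A,v_B$ exist, then $v_B\succeq0$ and $(v_A^2)^*\preceq v_B^2$.

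(b) If $A,B\succeq0$, then $F(A)+F(B)\le F(A\wedge B)+F(A\vee B)$.

*Proof.* For real $v$, passing to $v^*$ preserves $\|v\|$ and $\|\nabla v\|$, and $\int Av^2\le\int B(v^*)^2$. This gives $F(A)\le F(B)$. Taking $A=B$ and using simplicity gives $v_B\succeq0$.

Let $G=e^{-|x|^2}$. By the Feynman-Kac formula,

$$
Z(A):=\frac{\langle G,e^{-2TH_A}G\rangle}{\langle G,e^{T\Delta}G\rangle}=\mathbb E\exp\int_{-T}^TA(x(t))\,dt,
$$

where $x(t)$ is a centered Gaussian process. The semigroup preserves positivity, and a multiple of $G$ dominates any test function. Hence $(2T)^{-1}\ln Z(A)\to F(A)$ as $T\to\infty$. If $v_A$ exists, the spectral theorem shows that the law of $x(0)$ in the weighted measure tends to $v_A^2\,dx$.

Write $A=\int\cos(p\cdot x-\theta(p))\,\alpha(dp)$ and $B=\int\cos(p\cdot x)\,\beta(dp)$, with $\alpha=|\hat A|$ and $\beta=\hat B$. Take independent copies $x,x'$ of the process. Then $X=(x+x')/2$ and $Y=(x-x')/2$ are independent and identically distributed. Let $c_p(X)$ and $s_p(X)$ be the cosine and sine of $p\cdot X-\theta(p)/2$. Then

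$$
A(x)+B(x')=\int c_p(X)c_p(Y)\,(\beta+\alpha)(dp)+\int s_p(X)s_p(Y)\,(\beta-\alpha)(dp).
$$

Expand the exponential in $Z(A)Z(B)$. Each term is an integral, against products of $\beta+\alpha$ and $\beta-\alpha$, of an expectation $\mathbb E[f(X)f(Y)]=(\mathbb Ef)^2\ge0$.

For (b), $\theta=0$. Replacing $\beta-\alpha$ by $|\beta-\alpha|$ can only increase each term, and it turns $(A,B)$ into $(A\wedge B,A\vee B)$.

For (a), both measures are nonnegative. Insert, at $t=0$, the factor

$$
\cos(q\cdot x')-\cos(q\cdot x-\vartheta)=2\sin(q\cdot X-\vartheta/2)\sin(q\cdot Y-\vartheta/2).
$$

All terms remain nonnegative. Letting $T\to\infty$ gives $\int v_A^2\cos(q\cdot x-\vartheta)\le\int v_B^2\cos(q\cdot x)$ for all $q$ and $\vartheta$. ∎

*The self-consistent map.* For real $W\in L^2$, inequality (2) gives $F(V+W)\le Mg+\|W\|^2/(2N_T)$. Thus $F(V+\cdot)$ is convex and locally bounded, hence continuous.

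Consider the open set $\mathcal O=\{W:F(V+W)>F(V)\}$. On it, the bottom of the spectrum of $H-W$ is an isolated eigenvalue. Its normalized positive eigenfunction $v_W\in H^2$ is analytic in $W$. By cutting off $\hat W$ and using continuity, Lemma 1 extends to potentials $V+W$, with $W\in\mathcal O$ in the statements about $v_W$. Define

$$
T_NW=Nv_W^2,\qquad J_N(W)=F(V+W)-\frac{\|W\|^2}{2N}.
$$

The fixed points of $T_N$ are the densities of the nodeless solitons of norm $N$ with $\mu=-F(V+W)<E_0$. For $N<N_T$, $J_N\to-\infty$ as $\|W\|\to\infty$. Using $v_W$ as a trial function gives

$$
J_N(T_NW)\ge J_N(W)+\|T_NW-W\|^2/(2N).\tag{4}
$$

Let $\mathcal C$ be the cone of real $W\in L^2$ with $W\succeq0$. Every nonzero $W\in\mathcal C$ lies in $\mathcal O$. Indeed, Lemma 1(b) gives $F(V+W)\ge F(V)+F(W)$, and $F(W)>0$ by the following argument (cf. [19]). Otherwise $F(-W)\le F(W)\le0$, so $|\langle\chi,Wf\rangle|\le\frac12\|\nabla\chi\|\|\nabla f\|$ for all test functions. In 2D one can take $\chi=1$ on the support of $f$ with $\|\nabla\chi\|$ arbitrarily small, which forces $W=0$.

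By Lemma 1(a), $T_N$ maps $\mathcal C\setminus\{0\}$ into itself and preserves $\preceq$. Bounded monotone sequences in $\mathcal C$ converge in $L^2$.

**Lemma 2.** Let $0<N<N_T$.

(a) If $0\ne W\in\mathcal C$ and $W\preceq T_NW$, then $T_N$ has a fixed point $\succeq W$.

(b) If a normalized $v\in H^1$ satisfies $\langle v,Hv\rangle-\frac N2\|v\|_4^4<E_0$, then $N_{\min}\le N$.

*Proof.* (a) The iterates of $W$ increase, and they are bounded by (4). Their limit is a fixed point.

(b) We have $J_N((N|v|^2)^*)\ge J_N(N|v|^2)>F(V)$, so $\bar J=\sup_{\mathcal C}J_N>F(V)$. Lemma 1(b) gives $J_N(U\vee U')\ge J_N(U)+J_N(U')-\bar J$ on $\mathcal C$. Choose $U_n\in\mathcal C$ with $J_N(U_n)\ge\bar J-2^{-n}$. Then

$$
J_N(U_n\vee\dots\vee U_m)\ge\bar J-2^{1-n}.
$$

The increasing limit $m\to\infty$, followed by the decreasing limit $n\to\infty$, gives a maximizer. It is nonzero, and by (4) it is a fixed point. ∎

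One consequence of (2) will be used three times. Suppose that $0\ne\psi\in L^2\cap L^\infty$ solves $-\frac12\nabla\cdot D\nabla\psi+m\psi=\kappa\psi^3$, with constants $m$ and $\kappa>0$ and a constant symmetric matrix $D\ge d>0$. The Pohozaev identity gives $\int D\nabla\psi\cdot\nabla\psi=\kappa\|\psi\|_4^4$, and so

$$
\|\psi\|^2\ge N_T\,d/\kappa.\tag{5}
$$

*Proof of Theorem 2.* Let $u$ be as in the statement, with $N'\le N<N_T$, and put $W=(u^2)^*$. Apply Lemma 1(a) to the total potential felt by $u$ and to $V+W$. It gives $W\preceq N'v_W^2\preceq T_NW$. By Lemma 2(a), *$T_N$ has a fixed point dominating $(u^2)^*$.* In particular, it has fixed points in $\mathcal C$ whenever $N_{\min}<N<N_T$.

These fixed points are bounded in $L^2$. Otherwise the amplitudes $A=\varphi(0)=\max\varphi$ diverge along a sequence. The equation at $x=0$ gives $0\le-\mu\le Mg+A^2$. By elliptic estimates, a subsequence of $\varphi(y/A)/A$ converges locally to a nonzero solution of the free equation with norm at most $N<N_T$. This contradicts (5).

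If $W,W'\in\mathcal C$ are fixed points, then $W\vee W'\preceq T_N(W\vee W')$, so a third fixed point dominates both. Hence there is an increasing sequence of fixed points whose $L^2$ norms tend to the supremum. Its limit $W_N=\Phi_N^2$ is the greatest fixed point. Therefore $(u^2)^*\preceq W_N$, and a second use of Lemma 1(a) gives (3).

Property (3) determines $\Phi_N$, so $\Phi_N$ inherits the symmetries of $V$. It also shows that $W_N$ increases with $N$.

For any fixed point $\varphi^2\in\mathcal C$, the function $\hat\varphi$ is nonnegative and real-analytic, hence positive almost everywhere. The equation

$$
\left(\tfrac12|p|^2-\mu\right)\hat\varphi(p)=\frac g2\sum_n[\hat\varphi(p+k_n)+\hat\varphi(p-k_n)]+\hat\varphi*\hat\varphi*\hat\varphi(p)\tag{6}
$$

then makes it positive everywhere. This implies $\varphi(x)<\varphi(0)$ for $x\ne0$.

It remains to prove analyticity. At a fixed point $W=\varphi^2$, the derivative of $T_N$ is the compact nonnegative operator

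$$
K=2\varphi L_-^{-1}\varphi,\qquad L_-=H-\varphi^2-\mu,
$$

where $L_-^{-1}$ is the inverse on $\varphi^\perp$, extended by zero. Let $N$ range over a compact subinterval. By monotonicity, the pairs $(W_N,N)$ have compact closure in $\mathcal O\times\mathbb R$.

Near each point of this closure, the Lyapunov-Schmidt reduction parametrizes the solutions of $W=T_NW$ by the zeros of finitely many analytic functions on a finite-dimensional closed box. Finitely many boxes suffice. By (3), $W_N$ is the unique solution in these boxes that maximizes $\langle G,W\rangle$ at given $N$. Its coordinates are therefore globally subanalytic functions of $N$. Such functions of one variable are analytic except at finitely many points [20]. ∎

*Shallow and deep lattices.* To place $g_c$ in $(0,\infty)$, two auxiliary facts about the linear problem are needed. The first is a case of Kozlov's theorem [10]; a short proof is included. Identify $\mathbb R^2$ with $\mathbb C$, so that the $k_n$ generate $\mathbb Z[\zeta]$, where $\zeta=e^{2\pi i/M}$. Let $|q|_*$ be the least number of vectors $\pm k_n$ that sum to $q$. Let $\langle\cdot\rangle$ denote the spatial mean.

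**Lemma 3.** For small $g$ there is a smooth QP function $S$ with $He^S=E_0e^S$ and $\sup(|S|+|\nabla S|)=O(g)$. Moreover, $E_0=O(g^2)$.

*Proof.* For $f=\sum f_qe^{iq\cdot x}$ with $q\in\mathbb Z[\zeta]$, use the algebra norms $|f|_\rho=\sum|f_q|e^{\rho|q|_*}$. The conjugates of $q\ne0$ have modulus at most $|q|_*$, and their product is a nonzero integer. So $|q|\ge|q|_*^{-M}$. On functions of zero mean, $\nabla\Delta^{-1}$ therefore costs a factor $C\delta^{-M}$ when $\rho$ is reduced by $\delta$.

We must annul $r=\frac12\Delta S+\frac12|\nabla S|^2+V+E$. Given $(S,E)$ with $|S|_\rho\le1/10$, put $a=e^{2S}$ and $c=\langle ar\rangle/\langle a\rangle$. Solve $\nabla\cdot a\nabla\sigma=-2a(r-c)$, that is,

$$
\nabla\sigma+\Pi[(a-1)\nabla\sigma]=-2\nabla\Delta^{-1}[a(r-c)],\qquad \Pi=\nabla\Delta^{-1}\nabla\cdot.
$$

The projection $\Pi$ has norm one, so a Neumann series gives

$$
|\nabla\sigma|_{\rho-\delta}\le C\delta^{-M}|r|_\rho,\qquad|\sigma|_{\rho-2\delta}\le C\delta^{-2M}|r|_\rho.
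$$

The pair $(S+\sigma,E-c)$ has residual $\frac12|\nabla\sigma|^2$.

Start from $S=E=0$ and $\rho=2$, and take $\delta_j=2^{-j-2}$. The norms of the residuals obey $r_{j+1}\le C4^{Mj}r_j^2$, with $r_0=O(g)$. For small $g$ the scheme converges quadratically, and $|S|_1=O(g)$. The identity $\langle e^Sf,(H-E)e^Sf\rangle=\frac12\int e^{2S}|\nabla f|^2$ shows that $E=E_0$. Averaging $r=0$ gives $E_0=-\frac12\langle|\nabla S|^2\rangle$. ∎

For small $g$, let $\varphi$ be a nodeless soliton with maximum $A$ at $x_0$. Put $\varphi=Ae^S\psi(y)$, where $y=A(x-x_0)$. Then

$$
-\tfrac12\nabla\cdot a\nabla\psi+ma\psi=a^2\psi^3,\qquad N=\int a\psi^2dy,\tag{7}
$$

with $a=e^{2S(x_0+y/A)}$ and $m=(E_0-\mu)/A^2$. Evaluating (7) at the maximum of $\psi$ gives $0\le m\le1$. The De Giorgi-Nash and Caccioppoli estimates make any family of such $\psi$ compact, both locally uniformly and weakly in $H^1_{\rm loc}$. The limits are nonzero.

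**Lemma 4.** For all large $g$, $E_0$ is an eigenvalue of $H$.

*Proof.* Add a trap $\varepsilon|x|^2/2$ with $0<\varepsilon\le g$. Put $\omega^2=Mg/2+\varepsilon$, $y=\sqrt\omega\,x$ and $\kappa_n=k_n/\sqrt\omega$. Up to a shift and a factor $\omega$, the operator becomes

$$
\mathcal H=-\tfrac12\Delta+\mathcal U,\qquad\mathcal U=\frac g\omega\sum_n(1-\cos\kappa_n\cdot y)+\frac{\varepsilon|y|^2}{2\omega^2}.
$$

Since $\sum(k_n\cdot y)^2=M|y|^2/2$, we have $0\le\mathcal U\le|y|^2/2$ everywhere and $\mathcal U\ge|y|^2/5$ for $|y|\le\pi\sqrt\omega$. As $g\to\infty$, $\mathcal U\to|y|^2/2$ locally uniformly, and uniformly in $\varepsilon$.

Let $\lambda\le1$ be the lowest eigenvalue and $\psi$ the normalized ground state. Put $Q(u)=\langle u,(\mathcal H-\lambda)u\rangle$. In momentum space the trap is a diffusion term and the cosines are shifts, so $\hat\psi>0$ by the Perron-Frobenius theorem. For $\hat u=f\hat\psi$, the ground-state representation gives

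$$
Q(u)\ge\frac{2\pi^2g}{\omega}\sum_n\int\hat\psi(p)\hat\psi(p+\kappa_n)\,|f(p+\kappa_n)-f(p)|^2dp.\tag{8}
$$

Let $\Gamma=\int|y|^6\psi^2$, and let $\Gamma_0$ be its value for the Gaussian ground state of the harmonic oscillator.

*Claim: if $\Gamma$ stays bounded along a sequence with $g\to\infty$, then $\Gamma\to\Gamma_0$.*

Along such a sequence, compactness shows that $\psi$ converges to the Gaussian in $L^2$ and in $L^1((1+|y|)dy)$. So $\hat\psi$ converges in $C^1$. On any fixed ball, $\hat\psi$, $1/\hat\psi$ and $\nabla\hat\psi$ are eventually uniformly bounded.

I show that there are $C$ and $R_0$ such that, far enough along the sequence,

$$
\|u\|^2\le C(1+R^2/g)\,Q(u)\tag{9}
$$

for all $R\ge R_0$ and all $u\in H^1$ supported in $R\le|y|\le8R$. If $8R\le\pi\sqrt\omega$, this follows from $\mathcal U\ge2$ on the support. So let $8R>\pi\sqrt\omega$.

The real field $\mathbb Q(\cos2\pi/M)$ has degree at least two. By Dirichlet's unit theorem it has a unit $\eta>1$ whose other conjugates lie in $(-1,1)$. For $M=5$ this is the golden ratio. Every conjugate of $\eta^{-l}k_n$ has modulus at most $\eta^l$, so $|\eta^{-l}k_n|_*\le C\eta^l$.

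Take the least $l$ with $\rho=\eta^{-l}/\sqrt\omega\le\pi/(8R)$, and put $q_n=\rho k_n$. Then $\rho R\asymp1$, and $\sum_n|e^{iq_n\cdot y}-1|^2\ge c>0$ on the support of $u$. Hence

$$
c\|\hat u\|^2\le\sum_n\|\hat u(\cdot+q_n)-\hat u\|^2.\tag{10}
$$

Since $\frac12\|\nabla u\|^2\le Q(u)+\|u\|^2$, the region $|p|>P$ contributes at most $CP^{-2}(Q(u)+\|u\|^2)$. Fix $P$ so large that the last term is absorbed on the left. For $|p|\le P$, write

$$
\hat u(p+q_n)-\hat u(p)=\hat\psi(p+q_n)[f(p+q_n)-f(p)]+O(\rho)\,\hat u(p).
$$

The last term is absorbed when $R_0$ is large.

The vector $q_n=\sum a_j\kappa_j$ is reached in $\ell=\sum|a_j|\le CR/\sqrt\omega$ steps $\pm\kappa_j$. Follow the points $\sum\lfloor ta_j\rfloor\kappa_j$, $0\le t\le1$, splitting simultaneous jumps. For large $g$ this path stays in the unit ball. Applying (8) to each step, and then the triangle inequality, gives

$$
\int_{|p|\le P}|f(p+q_n)-f(p)|^2dp\le C\ell^2\,\frac\omega g\,Q(u)\le\frac{CR^2}g\,Q(u).
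$$

Together with (10), this proves (9).

Let $I_i$ be the integral of $\psi^2$ over $2^i\le|y|<2^{i+1}$. Apply (9) to $u=\chi\psi$, where the cutoff $\chi$ equals one on this annulus and vanishes beyond its two neighbors. Since $Q(\chi\psi)=\frac12\int|\nabla\chi|^2\psi^2$,

$$
I_i\le C(4^{-i}+g^{-1})(I_{i-1}+I_{i+1}).
$$

For $i\ge i_0$ and large $g$, the prefactor is below $2^{-9}$. Thus $\sup_{j\ge i}I_j\le2^{-8}\sup_{j\ge i-1}I_j$. The tails of $\Gamma$ are therefore uniformly small, which proves the claim.

At $\varepsilon=g$ we have $\mathcal U\ge|y|^2/(M+2)$, so $\Gamma$ is bounded by Agmon's estimate. The claim gives $\Gamma<\Gamma_0+1$ there for large $g$. The claim also excludes $\Gamma=\Gamma_0+1$, at any $\varepsilon$, for large $g$. Since $\Gamma$ is continuous in $\varepsilon$, it stays below $\Gamma_0+1$ on all of $(0,g]$. As $\varepsilon\to0$, the trapped ground states thus form a compact minimizing sequence for $H$. Any limit is a ground state. ∎

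*Proof of Theorem 1.* For a normalized Townes profile $v$ centered at the origin,

$$
\langle v,Hv\rangle-\tfrac N2\|v\|_4^4=\tfrac12(N_T-N)\|v\|_4^4-\langle v,Vv\rangle.\tag{11}
$$

As its width shrinks, $\langle v,Vv\rangle\to Mg$. Also $E_0>-Mg$, because $H+Mg\ge-\frac12\partial_1^2+g(1-\cos x_1)$, and the spectrum of this periodic operator starts above zero. Fix a small width and take $N$ close to $N_T$. Lemma 2(b) then gives $N_{\min}<N_T$.

By the italicized statement in the proof of Theorem 2, a nodeless soliton of norm $N<N_T$ at depth $g'$ yields one of the same norm at every $g\ge g'$. This proves monotonicity.

As $g\to0$, $a\to1$ uniformly in (7). Passing to the limit and using (5) gives $N_{\min}\to N_T$. For large $g$, the eigenfunction of Lemma 4 satisfies the hypothesis of Lemma 2(b) for every $N\in(0,N_T)$, so $N_{\min}=0$. Monotonicity now gives (ii).

For (iii), normalize a soliton of norm $N$ to get $v$ with $\langle v,Hv\rangle-N\|v\|_4^4=\mu\le E_0$. If $2N<N_{\min}$, then Lemma 2(b), applied to any norm between these two numbers, gives a contradiction. ∎

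Lemma 1 also shows that the *linear* ground state localizes at a single depth. Suppose that a ground state $v\in L^2$ exists at depth $g'<g$. For $0\ne W\in\mathcal C$ and $t>0$, we have $(v^2)^*\preceq v_{tW}^2$ at depth $g$. By Lévy's criterion the densities $v_{tW}^2$ are tight, so a subsequence of $v_{tW}$ converges to a ground state of $H$ as $t\to0$. The resulting localization depth lies in $[g_c,\infty)$.

## Stability of the solitons

Orbital stability means that solutions of (1) starting close enough to $\varphi$ in $H^1$ stay arbitrarily close to $\{e^{i\vartheta}\varphi\}$ for all time.

**Theorem 3.** For every $g>0$ and every $N\in(N_{\min},N_T)\setminus\Sigma$, the soliton $\Phi_N$ is orbitally stable, and

$$
d\mu/dN\le-\|\Phi_N\|_4^4/N^2<0.
$$

In particular, stable solitons exist with norms arbitrarily close to $N_{\min}$. For $g>g_c$ they exist with arbitrarily small norms.

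*Proof.* Put $\varphi=\Phi_N$, $W=\varphi^2$ and $L_+=L_--2\varphi^2$. The essential spectra of $L_\pm$ lie in $[E_0-\mu,\infty)$, and $L_-\ge0$ has kernel spanned by $\varphi$. By the energy criterion [21], orbital stability follows if $L_+$ is positive definite on $\varphi^\perp$. Odd and even perturbations can be treated separately.

*Odd perturbations.* Let $w$ be real and odd, and write $\hat w=i\hat\varphi b$ with $b$ real and odd. Eliminating $\frac12|p|^2-\mu$ by means of (6) gives

$$
\frac{\langle w,L_+w\rangle}{(2\pi)^2}=\frac g2\sum_n\int\hat\varphi(p)\hat\varphi(p+k_n)[b(p+k_n)-b(p)]^2dp+\frac14\int\Big[\sum_{j=1}^4b(p_j)\Big]^2d\nu,
$$

where $d\nu=\delta(p_1+\dots+p_4)\prod_j\hat\varphi(p_j)\,dp_j$. The nonlinear term first appears as $\int[b(p_1)^2+3b(p_1)b(p_2)]\,d\nu$, and symmetrization gives the square. All the integrals converge absolutely, by (6) and $w\in H^1$. Hence $L_+\ge0$ on odd functions.

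A zero mode decays exponentially, so its $b$ is continuous. Vanishing of the second term makes $b$ additive, hence linear. Vanishing of the first gives $b(k_n)=0$ for all $n$, so $b=0$. Thus $L_+$ is positive definite on odd functions. Equivalently, $\|K\|<1$ on them. This argument applies to every fixed point in $\mathcal C$.

*Even perturbations.* Since $T_N$ preserves order, $K$ maps $\mathcal C$ into itself. Therefore $\langle f,Kf\rangle\le\langle f^*,Kf^*\rangle$ for real even $f$. The top eigenvalue $\Lambda$ of $K$ on even functions thus has an eigenvector $f\in\mathcal C$.

The derivative $\dot W=dW_N/dN$ belongs to $\mathcal C$ and satisfies

$$
\dot W=W/N+K\dot W.\tag{12}
$$

Pairing with $f$ gives $(1-\Lambda)\langle f,\dot W\rangle=\langle f,W\rangle/N$. The right side is positive because $\hat W>0$, and $\langle f,\dot W\rangle\ge0$. So $\Lambda<1$. For even $w\perp\varphi$, it follows that

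$$
\langle w,L_+w\rangle=\langle w,L_-w\rangle-2\|\varphi w\|^2\ge(1-\Lambda)\langle w,L_-w\rangle.
$$

This proves stability. Finally, $d\mu/dN=-\langle W,\dot W\rangle/N$, and $\dot W\succeq W/N$ by (12). ∎

The junction observed in Ref. [6] can now be derived.

**Theorem 4.** As $N\downarrow N_{\min}$, exactly one of the following occurs.

(A) The branch reaches the edge of the spectrum: $\max\Phi_N\to0$ and $\mu\to E_0$.

(B) $N_{\min}>0$, and $\Phi_N$ converges to a soliton of norm $N_{\min}$. The nodeless solitons near it form one analytic curve, on which $N$ has a strict minimum and $d\mu/dN$ diverges. On one side of this junction, $d\mu/dN<0$ and the solitons are orbitally stable. On the other side, $d\mu/dN>0$ and they are linearly unstable.

Case (A) holds for $g>g_c$. Case (B) holds for all sufficiently small $g>0$.

*Proof.* The densities $W_N$ decrease to some $W_0\in\mathcal C$. If $W_0=0$, then $\Phi_N(0)^2=\int\hat W_N\to0$ and $\mu\to E_0$, which is (A).

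Otherwise $W_0\in\mathcal O$ is a fixed point at $N=N_{\min}$, so $N_{\min}>0$. By (3), it dominates all nodeless solitons of that norm. At $W_0$, we have $\|K\|<1$ on odd functions, and $\Lambda\le1$ by continuity. If $\Lambda<1$, the implicit function theorem would give nodeless solitons with $N<N_{\min}$. Hence $\Lambda=1$.

This eigenvalue is simple. Any eigenvector $f=Kf$ decays exponentially, and so does the eigenvector $f^*$. Both $\hat f$ and $|\hat f|$ are therefore real-analytic, which forces $\hat f$ to have one sign and to be nonzero almost everywhere. Two such functions cannot be orthogonal.

Normalize $f\in\mathcal C$. Since $\langle f,W_0\rangle>0$, the implicit function theorem shows that the nearby solutions form an analytic curve $(W(s),N(s))$, parametrized by $s=\langle f,W-W_0\rangle$. It has $W'(0)=f$ and $\mu'(0)=-\langle W_0,f\rangle/N_{\min}<0$.

Along the curve, $N(s)\ge N_{\min}$. Equality is impossible for $s>0$, because $W_0$ dominates at that norm. By analyticity, $N'(0)=0$ and $sN'(s)>0$ for small $s\ne0$. The half $s>0$ consists of the $W_N$, so Theorem 3 applies to it.

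On the half $s<0$, we have $dN/d\mu>0$, and the classical VK argument applies. Since $L_+\partial_\mu\varphi=\varphi$, the function

$$
w=\varphi-\frac{N}{\langle\varphi,\partial_\mu\varphi\rangle}\,\partial_\mu\varphi
$$

is orthogonal to $\varphi$ and satisfies $\langle w,L_+w\rangle<\langle\varphi,L_+\varphi\rangle<0$. With $L_-\ge0$, this gives a real unstable eigenvalue [3,7].

For $g>g_c$, (B) is excluded because $N_{\min}=0$. It remains to exclude (A) for small $g$. In case (A), equation (7) has $x_0=0$ and $A\to0$. The homogenization theorem for almost periodic coefficients [22] states that weak limits of solutions obey the equation with $\nabla\cdot a\nabla$ replaced by $\nabla\cdot D\nabla$. Here $D$ is constant and symmetric, and $D\ge\langle a^{-1}\rangle^{-1}$. The limit of (7) is thus

$$
-\tfrac12\nabla\cdot D\nabla\psi+m\langle a\rangle\psi=\langle a^2\rangle\psi^3.
$$

By (5) and Fatou's lemma,

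$$
N_{\min}\ge N_T\,\frac{\langle a\rangle}{\langle a^2\rangle\langle a^{-1}\rangle}=N_T\,[1-O(g^2)],
$$

since the terms linear in $S$ cancel.

On the other hand, take a fixed small width in (11). Then $\langle v,Vv\rangle$ is a positive multiple of $g$, while $E_0=O(g^2)$. Lemma 2(b) gives $N_{\min}\le N_T(1-cg)$ with $c>0$. The two bounds are incompatible for small $g$. ∎

## Conclusion

In the Penrose lattice and its analogs with $M\ge7$, the minimum number of particles in a nodeless soliton never increases with $V_0/k^2$, and it vanishes beyond a single critical value. The positive minimum reported in Ref. [6] is therefore a property of lattices that are not too deep. By (3), shifting the phases of the beams cannot lower it. At every depth, the branch of tallest solitons extends down to the minimum norm and is stable outside a discrete set of norms.

No quantitative comparison with Ref. [6] is made. For $M=5$ and $V_0=k=1$, the trial function $e^{-3|x|^2/4}$ gives $E_0\le\frac34-5e^{-1/6}<-3.4$. Nodeless solitons require $\mu\le E_0$, so values such as $\mu=-0.518$ quoted there appear to refer to a different normalization of the potential.

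Several questions are not settled here. The proofs do not give the value of $g_c$. They do not show whether $N_{\min}$ is continuous at $g_c$, whether $g_c$ equals the linear localization depth, or whether the junction persists for all $g<g_c$. The set $\Sigma$ may contain jumps of the branch. Solitons in finite spectral gaps and the splitting of double-peak states are not treated.
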